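# The Market Scaling Law for AI: Buying Human Content That the Model Can Counterfeit

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast can an AI model improve when its training data must be bought from people who could have the model write it for them? We answer this question for general Bayesian learning problems, with private costs, hidden effort, and a bounded stake per creator. The strongest possible incentive for genuine work equals the stake times the model's remaining error. Consequently, if $n$ genuine works yield error $n^{-a}$ and their supply has elasticity $k$, the best rate that any market can sustain over $t$ creators is $t^{-b}$, where
$$\frac1b=\frac1a+k.$$
If costs are bounded away from zero, no market drives the error to zero. These limits hold even when payments can depend on the ground truth. An intermediary holding one verified work attains the optimal rate in every equilibrium. For concave supply, a second mechanism needs no verified data and is, up to arbitrarily small slack, within a factor of three of optimal for every learning problem and every horizon. In the Gaussian market with quadratic effort costs, optimal precision grows like $t^{3/4}$, and we find the exact constant.

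## 1 Introduction

A generative model learns by imitating human content. The better it learns, the harder it becomes to tell a human contribution from the model's own output. This matters to anyone who proposes to pay for training data, because a creator can collect the payment for a work that the model produced at no cost. The buyer is perfecting the technology for counterfeiting the good it wants to buy.

Dai, Farboodi, Golrezaei, and Shahshahani (2026) ask how a market can sustain both AI progress and human creation. They identify a "curse of precision," in which a good model induces reliance on AI and thereby spoils its own data. They also show that an intermediary using a two-part tariff restores efficiency in their static market. That remedy requires the intermediary to observe each creator's effort and originality, and they leave private information and moral hazard open. The central policy question is therefore unresolved. Can a sufficiently good institution lift the curse when it sees only the content? If not, what is the best it can do?

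We show that the curse survives every institution that has bounded stakes and cannot observe the act of creation. Whatever the payment rule, a creator can draw a sample from the model and behave as though she had made it. Her loss is at most the stake times the model's error. Falling error thus reduces the supply of genuine work, which slows further improvement. We determine the outcome of this feedback: the reciprocal of the scaling exponent rises by exactly the elasticity of supply. We call this the *market scaling law*. It requires neither market power nor myopia.

We then construct institutions that reach the limit. They share one contract, the *originality bet*, under which a creator wins if a better-informed model finds her work more likely than the deployed model does. With the right deployed model, no counterfeit is profitable and an honest creator cannot gain by editing her work.

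The better-informed model can come from two places. *Hindsight royalties* settle the bet against a model trained on later submissions. For concave supply, this single mechanism competes at all horizons with designers who know the horizon and the cost distribution and can base pay on the truth. A *data reserve* settles the bet at once against information that the intermediary has not yet released. It attains the scaling law at every elasticity and has a unique equilibrium outcome.

Section 2 reviews the debate. Sections 3 and 4 give the model and the limits, and Section 5 gives the mechanisms. All proofs are in the appendices.

## 2 Policy Debate and Literature

Proposals to compensate creators, whether through licensing, collective management, or data valuation, presume that payment buys human content. Work on model collapse shows what happens when training data are synthetic (Shumailov et al., 2024), including changes in scaling laws (Dohmatob et al., 2024), but it takes the supply of genuine data as given. Dai et al. (2026), Acemoglu, Kong, and Ozdaglar (2026), and Le (2026) make the supply endogenous and derive stagnation or decline under particular reward structures. The underlying tension goes back to Grossman and Stiglitz (1980) and to slow social learning (Vives, 1993; Burguet and Vives, 2000). We optimize over all payment, training, and disclosure rules.

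The closest impossibility results concern the oversight of AI. Bastani and Cachon (2025) show that motivating a human to check an assistant becomes prohibitively expensive as its errors become rare. Yin, Su, and Li (2026) extend this to monotone accuracy-based payments, and escape it by planting wrong outputs on tasks with known answers. The idea that accuracy undermines incentives is theirs. In those papers, however, the assistant's accuracy is a parameter. Here it is produced by the market, and creators have access to the model that users receive, so errors planted in it count against the designer. Our contribution is to solve this closed loop, with matching upper and lower bounds.

Peer prediction pays for unverifiable reports by comparing them with one another (Miller, Resnick, and Zeckhauser, 2005; Shnayder et al., 2016). It is vulnerable to coordination on cheap signals (Gao, Wright, and Leyton-Brown, 2019). Zhang et al. (2025) and Yu and Zhang (2026) give conditions under which copying from fixed language models can be deterred. In our setting the cheap signal is trained on the reports and converges to the honest distribution.

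Our mechanisms use several existing ideas. Maximizing effort with a bounded score is the problem of Li et al. (2022) and Chen and Yu (2021). Saig, Talgam-Cohen, and Rosenfeld (2023) connect budget-optimal contracts to Neyman–Pearson tests, and the correlated agreement mechanism of Shnayder et al. also pays according to the sign of a likelihood comparison. The value formula in Lemma 3 is a Bayesian form of Le Cam's comparison with an uninformative experiment (see Torgersen, 1981). De Alfaro et al. (2016) propagate incentives from a small amount of verification. Kremer, Mansour, and Perry (2014) withhold information to motivate exploration, and Ely, Frankel, and Kamenica (2015) release it so that residual uncertainty follows a schedule.

## 3 Model and the Counterfeit Constraint

### 3.1 Model Setup

**Content.** An unknown state $\theta$ has common prior $\nu_0$ on a Polish space. Given $\theta$, genuine works $Y_1,Y_2,\dots$ are independent with density $p_\theta$. They lie in a Polish space $\mathcal Y$, equipped with a $\sigma$-finite reference measure $\mu$ of full support. We assume that $p_\theta(y)$ is jointly measurable and continuous in $y$, that $0<p_\theta(y)\le M$ for some constant $M$, and that $p_\theta$ is not almost surely one fixed density. For a countable content space, such as text, continuity and boundedness are automatic.

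**Production.** One creator arrives at each date $t=1,2,\dots$. Her private cost $c_t$ of producing a genuine work is drawn independently from a continuous distribution $F$ with $F(0)=0$. Thus $F$ is the supply curve. She maximizes expected payment minus cost. The intermediary starts with $n_0\ge0$ verified works. We write $N_t$ for the number of genuine works in existence at the start of date $t$, so $N_1=n_0$.

**Definition 1 (Sequence of Play).** The intermediary commits to a mechanism. Each date then has three stages.

1. The intermediary publishes a model $q_t$, which is a density on $\mathcal Y$, and any other information it chooses. These may depend on the verified works, past messages, and randomization. Let $\mathcal G_t$ denote everything published so far.
2. Creator $t$ sees $\mathcal G_t$ and $c_t$, and privately decides whether to work. If she works, she pays $c_t$ and observes $Y_{N_t+1}$.
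3. She sends a private message, from a message space chosen by the intermediary.

**Payments.** Payments are private and may depend on everything the intermediary ever observes, including later messages. Creator $t$'s payment must lie in an interval of length $B$ determined by $\mathcal G_t$. We call $B>0$ the *stake*: it is the largest reward plus the largest enforceable penalty. In an *oracle mechanism*, payments (but not publications) may also depend on $\theta$. All our lower bounds cover oracle mechanisms, while Mechanisms 1 and 2 use no oracle. Equilibrium means Bayes–Nash equilibrium.

The lower bounds also apply to risk-averse creators with separable costs, with $B$ read as the range of their utility for money. Under limited liability and constant absolute risk aversion, for example, this range is finite even when prizes are unlimited.

**Model Quality.** We measure error by total variation, $\mathrm{TV}(p,q)=\frac12\int|p-q|\,d\mu$. This is the largest discrepancy between the two distributions on any evaluation scored in $[0,1]$. Define
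$$\varepsilon_t=\mathbb E\,\mathrm{TV}(p_\theta,q_t),\qquad R_T=\sum_{t\le T}\varepsilon_t,\qquad r(\nu)=\inf_q\ \mathbb E_{\theta\sim\nu}\mathrm{TV}(p_\theta,q).$$
Let $\nu_n$ be the posterior after $n$ genuine works. Then $r_n=r(\nu_n)$ is the statistical learning curve. Finally, let $x_t$ be $r$ evaluated at the law of $\theta$ given $\mathcal G_t$. This is the error of the best model that can be built from public information, and $\mathbb E x_t\le\varepsilon_t$.

### 3.2 Incentives Are Bounded by Model Error

**Proposition 1 (Counterfeit Constraint).** *In every equilibrium of every oracle mechanism, almost surely, creator $t$ works only if $c_t\le Bx_t$.*

The bound covers AI detectors, peer comparison, Shapley royalties, and screening menus, since each is a payment rule based on messages and on information about $\theta$. Lemma 3 shows that the bound is exact.

## 4 Long-Run Market Failure: The Market Scaling Law

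Proposition 1 bounds the inflow of data by the current error, and statistics bounds the error by the accumulated data. To combine the two, we describe each side by an exponent.

**Definition 2 (Exponents).** The learning problem has *statistical exponent* $a>0$ if, for some $\zeta>0$ and all $n\ge1$,
$$\mathbb E r_n\le \zeta^{-1}n^{-a}\qquad\text{and}\qquad \mathbb P(r_n\ge\zeta n^{-a})\ge\zeta .$$
Supply has *elasticity* $k>0$ if $F(x)/x^k$ stays between two positive constants as $x\downarrow0$.

Learning a Gaussian mean has $a=1/2$. Learning facts with power-law frequencies gives every $a\in(0,1)$ (Appendix B.2).

**Theorem 2 (Market Scaling Law).**

*(i) If $F(x)=0$ for some $x>0$, then $\inf_t\varepsilon_t>0$ in every equilibrium of every oracle mechanism. Otherwise, a mechanism with one verified work and no oracle has an equilibrium, and $\varepsilon_t\to0$ in all its equilibria.*

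*(ii) Let the statistical exponent be $a$ and the elasticity be $k$, and put*
$$b=\frac{a}{1+ka}. \tag{1}$$
*No equilibrium of any oracle mechanism has $\varepsilon_t=o(t^{-b})$. A mechanism with one verified work and no oracle has an equilibrium, and $\varepsilon_t=O(t^{-b})$ in all its equilibria.*

*(iii) In the setting of (ii), let $b'=a/(1+a\min\{k,1\})$. Every equilibrium of every oracle mechanism has $R_T\ge C^{-1}T^{1-b'}$ for all $T$, with $C$ independent of the mechanism. This remains true if past publications can be hidden from later creators.*

If work were verifiable, a fixed price would buy genuine works at a constant rate and give error of order $t^{-a}$. Counterfeiting therefore multiplies the number of creators needed to reach error $\varepsilon$ by order $\varepsilon^{-k}$, for a market that keeps its model current. With $a=1/2$ and linear supply, a tenfold improvement takes a thousand times as many creators, compared with a hundred times as many under verification.

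The floor in part (i) depends on the mechanism, because an intermediary can lower it by keeping its model poor for longer. But a market whose model approached the truth would eventually stop receiving genuine work, and finitely many works do not reveal the truth. Part (iii) shows that even the power to withdraw a model cannot restore the statistical exponent.

## 5 Mechanism Design: Attaining the Limit

### 5.1 Contract Design: The Originality Bet

Fix a date, and suppose the public belief $\nu$ has the same null sets as $\nu_0$. The intermediary will settle the contract using some *evidence* and a *reference work* $Y'$, which has density $p_\theta$ given $\theta$. Given $\theta$, the two are jointly independent of the creator's work. Let
$$\hat p(y)=\mathbb E[p_\theta(y)\mid\text{evidence}],\qquad D=\inf_q\mathbb E\,\mathrm{TV}(\hat p,q).$$
We call $\hat p$ the *settlement model* and $D$ its *dispersion*. To the creator, $\hat p$ is random.

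**Lemma 3 (Quantile Model).** *There are a density $q$, a number $u\in(0,1)$, and functions $\chi(y)\in[0,1]$ of the evidence such that, for every $y$,*
$$\chi(y)=1\ \text{ if }\hat p(y)>q(y),\qquad \chi(y)=0\ \text{ if }\hat p(y)<q(y),\qquad \mathbb E\chi(y)=u. \tag{2}$$
*Moreover, $\mathbb E\,\mathrm{TV}(\hat p,q)=D$, and a genuine work $Y$ has $\mathbb E\chi(Y)=u+D$.*

The intermediary deploys $q$ and pays $B(\chi(y)-u)$ for a submission $y$. Because $q(y)$ is the same quantile of $\hat p(y)$ for every $y$, all counterfeits break even. A genuine work earns $BD$. When the evidence is $\theta$ itself, this is $Br(\nu)$, which matches Proposition 1.

To make honesty strict, we add a small quadratic score. Let $\varnothing$ denote abstention, and put
$$\ell_y(\theta)=\frac{p_\theta(y)}{\mathbb E_\nu p_\theta(y)},\qquad \ell_\varnothing=1,\qquad P_y(z)=\mathbb E_\nu[\ell_y(\theta)p_\theta(z)],\qquad \chi(\varnothing)=u.$$
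For $\delta\in(0,1)$, the message $y\in\mathcal Y\cup\{\varnothing\}$ is paid
$$w(y)=(1-\delta)B\,(\chi(y)-u)+\delta B\,S(y,Y'), \tag{3}$$
where
$$S(y,z)=\frac{2P_y(z)-\|P_y\|_2^2-2P_\varnothing(z)+\|P_\varnothing\|_2^2}{6M}.$$
A creator is *honest* if she submits her work when she has one and abstains otherwise. Two messages are *equivalent* if their functions $\ell$ agree almost surely. Equivalent messages produce the same Bayesian update.

**Lemma 4 (Honesty).** *The payments (3) lie in an interval of length $B$. Honesty is optimal, and every optimal message is equivalent to the honest one. An idle creator earns zero, and working yields an expected payment $\Gamma\ge(1-\delta)BD$.*

Participation is therefore voluntary. Both mechanisms below use this contract. By the proof of Proposition 1, their expected outlay at date $t$ is at most $B\varepsilon_t$, and it covers expected production costs. Adding either quantity to the objective changes only the constants.

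### 5.2 Hindsight Royalties: Near-Optimality for Every Learning Problem

> **Mechanism 1 (Hindsight Royalties).** At each date $t$:
> 1. Publish the verified works and all submissions so far. Let $\nu$ be the posterior that treats them as genuine.
> 2. Find the least $L\ge1$ for which the predictive density $\hat p$ after $L$ further genuine works satisfies $\mathbb E_\nu\mathrm{TV}(p_\theta,\hat p)\le\delta r(\nu)$.
> 3. Take these $L$ works as the evidence and the first as the reference. Deploy the quantile model and offer contract (3).
> 4. Settle using the first $L$ works submitted after date $t$. Pay zero if they never arrive.

The mechanism depends on neither $F$ nor the horizon. To describe its performance, define
$$g(x)=\frac{x}{F(Bx)},\qquad \Phi_T=\inf_\tau\ \mathbb E\Big[\sum_{n=n_0}^{\tau-1}g(r_n)+T\,r_\tau\Big], \tag{4}$$
where $\tau\ge n_0$ ranges over bounded, possibly randomized, stopping times for $Y_1,Y_2,\dots$. At error $x$, the next genuine work takes $1/F(Bx)$ dates to arrive on average. So $g(x)$ is the error that users endure while waiting for it.

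**Theorem 5 (Universal Near-Optimality).** *Suppose $F(x)/x$ is nonincreasing, as it is for concave $F$. Mechanism 1 has an honest equilibrium in which every contract settles in finite time almost surely. Let $R_T^{\mathrm{hind}}$ be its cumulative error, and let $R_T$ be that of any equilibrium of any oracle mechanism. Then, for every $T$,*
$$\frac{(1-\delta)^2}{1+\delta}\,R_T^{\mathrm{hind}}\ \le\ \Phi_T\ \le\ 3R_T .$$
*If $g$ is concave on $(0,1]$, the factor 3 can be replaced by 2.*

The theorem makes no assumption on the shape of the learning curve. Up to a universal constant, it reduces the design of payments, disclosure, and training to the statistical stopping problem (4).

For example, costs uniform on $[0,c]$ with $c\ge B$ give the linear supply that quadratic costs generate in Dai et al. (2026). Then $g\equiv c/B$, the factor is 2, and (4) is Wald's sequential estimation problem. Each genuine work costs users $c/B$ units of cumulative error.

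### 5.3 The Data Reserve: Immediate Payment and a Unique Outcome

Hindsight royalties require patience, and they also admit an equilibrium in which nobody works. Some verification is needed to exclude such outcomes. With no verified work and no oracle, any equilibrium of the game in which work is forbidden remains an equilibrium when it is allowed, since a lone worker learns nothing about her payment.

One verified work is enough. Call it $Y_0$ and keep it out of the training data, so that $N_1=0$. Fix a positive nonincreasing schedule $(z_t)$ and a Borel injection $\xi$ from the space of posteriors into $[0,1]$. Public beliefs below are computed recursively, assuming that earlier creators are honest and work exactly when it pays.

> **Mechanism 2 (Data Reserve).** Keep $Y_0$ and all messages secret. At each date $t$:
> 1. Compute the posterior $Z_t$ given all earlier submissions, and its predictive density $\hat p_t$.
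> 2. Take a fresh Brownian motion $W$. Publish the path $V_s=s\,\xi(Z_t)+W_s$ up to the first $s\ge0$ at which the dispersion of $\hat p_t$, given all public information, is at most $z_t$.
> 3. Take $Z_t$ as the evidence and $Y_0$ as the reference. Deploy the quantile model, offer contract (3), and settle immediately.

Step 2 is a randomization carried out within the date. Should it fail to stop, the intermediary deploys the prior predictive density and pays zero thereafter. This has probability zero in equilibrium.

**Theorem 6 (Unique Implementation).** *Suppose $F(x)>0$ for all $x>0$. There is $d>0$, independent of the schedule, such that the following holds whenever $z_2\le d$. Mechanism 2 has an honest equilibrium, and all equilibria have almost surely the same work decisions, posteriors, and deployed models. For $t\ge2$,*
$$\varepsilon_t\le z_t+2\,\mathbb E r_{\lceil\lambda_t/2\rceil}+2e^{-\lambda_t/8},\qquad \lambda_t=\sum_{s=2}^{t-1}F\big((1-\delta)Bz_s\big). \tag{5}$$

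New data can only increase the dispersion of the secret model, while disclosure moves it continuously. The intermediary can therefore hold the dispersion exactly on schedule, however irregularly learning proceeds. This gives the intermediary a role beyond bargaining: what it knows and has not yet released is what allows it to recognize new work. The schedule $z_t=d\,t^{-b}$ attains the market scaling law.

### 5.4 The Gaussian Market: An Exact Solution

We now take the production technology of Dai et al. (2026), retaining our timing and stake. The state is $X\sim\mathcal N(0,1/K_1)$. Creator $t$ chooses a hidden effort $h_t\ge0$ at cost $ch_t^2/2$ and observes $s_t\sim\mathcal N(X,1/h_t)$. The intermediary has no verified signal. It deploys an estimate $A_t$, with mean squared error $v_t=\mathbb E(A_t-X)^2$.

Reliance on AI is now a matter of degree. A creator who is expected to exert effort $h$ can exert $(1-\beta)^2h$ and put weight $\beta$ on the model's answer. The result is
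$$X+\beta\eta+\text{noise of precision }h,\qquad \eta=A_t-X. \tag{6}$$
This is the common-factor signal of Dai et al. Here the factor is the model's own error, and the loading is the creator's hidden choice.

**Theorem 7 (Optimal Growth of Precision).** *Let $\kappa=(B/(2\pi c))^{2/3}$. Every equilibrium of every oracle mechanism satisfies, for all $T$,*
$$\sum_{t\le T}v_t\ \ge\ \frac3\kappa\Big[\Big(K_1^{4/3}+\tfrac43\kappa T\Big)^{1/4}-K_1^{1/3}\Big]. \tag{7}$$
*A mechanism without an oracle has a truthful equilibrium with*
$$\frac1{v_t}\sim\Big(\frac{B}{2\pi c}\Big)^{1/2}\Big(\frac{4t}3\Big)^{3/4},$$
*and its cumulative error matches (7) up to a factor $1+o(1)$.*

This mechanism deploys the posterior mean and rewards a creator if her report lies on the same side of it as later reports do. With contractible effort, precision would grow linearly. With hidden effort, no policy of perturbing or delaying the estimate improves even the leading constant of cumulative error.

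### 5.5 Remaining Challenges and Implementation

Our mechanisms assume a common prior and exact Bayesian computation. Creators act once, do not share information, and have no free information about $\theta$ beyond what is published. The state does not drift. We give no uniform bound on the settlement delay in Mechanism 1, and we do not claim that the factors in Theorem 5 are the best possible.

The lower bounds also indicate where policy can help. Certifying the process of creation, or making the model available only with an irremovable watermark, would take away the deviation behind Proposition 1. A positive mass of creators who work at no cost would violate $F(0)=0$. Failing these, keeping a fixed share of creators at work requires stakes that grow at least in inverse proportion to the model's error.

## 6 Conclusion

When content can be counterfeited by the model it trains, that model's error is what makes human work possible to reward. With bounded stakes, the curse of precision is then a constraint on all market designs, and its size is given by $1/b=1/a+k$. An intermediary can reach this limit by paying for content that the deployed model underestimated. Going beyond it requires changing what can be verified or what can be put at stake.

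## References

Acemoglu, D., D. Kong, and A. Ozdaglar (2026). AI, human cognition and knowledge collapse. NBER working paper.

Bastani, H., and G. Cachon (2025). The human-AI contracting paradox. Working paper.

Burguet, R., and X. Vives (2000). Social learning and costly information acquisition. *Economic Theory* 15.

Chen, Y., and F.-Y. Yu (2021). Optimal scoring rule design under partial knowledge. arXiv:2107.07420.

Dai, Y., M. Farboodi, N. Golrezaei, and S. Shahshahani (2026). Market design for AI: Beyond the copyright binary. arXiv:2606.12260.

de Alfaro, L., M. Faella, V. Polychronopoulos, and M. Shavlovsky (2016). Incentives for truthful evaluations. Preprint.

Dohmatob, E., Y. Feng, P. Yang, F. Charton, and J. Kempe (2024). A tale of tails: Model collapse as a change of scaling laws. *ICML*.

Ely, J., A. Frankel, and E. Kamenica (2015). Suspense and surprise. *Journal of Political Economy* 123.

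Gao, X. A., J. Wright, and K. Leyton-Brown (2019). Incentivizing evaluation with peer prediction and limited access to ground truth. *Artificial Intelligence* 275.

Grossman, S., and J. Stiglitz (1980). On the impossibility of informationally efficient markets. *American Economic Review* 70.

Hutter, M. (2021). Learning curve theory. arXiv:2102.04074.

Kremer, I., Y. Mansour, and M. Perry (2014). Implementing the "wisdom of the crowd." *Journal of Political Economy* 122.

Le, N. H. (2026). Who pays for the knowledge models copy? Model collapse as lossy transmission and Rogers' paradox. arXiv:2611.06022.

Li, Y., J. Hartline, L. Shan, and Y. Wu (2022). Optimization of scoring rules. *EC*.

Miller, N., P. Resnick, and R. Zeckhauser (2005). Eliciting informative feedback: The peer-prediction method. *Management Science* 51.

Saig, E., I. Talgam-Cohen, and N. Rosenfeld (2023). Delegated classification. *NeurIPS*.

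Shnayder, V., A. Agarwal, R. Frongillo, and D. Parkes (2016). Informed truthfulness in multi-task peer prediction. *EC*.

Shumailov, I., et al. (2024). AI models collapse when trained on recursively generated data. *Nature* 631.

Torgersen, E. (1981). Measures of information based on comparison with total information and with total ignorance. *Annals of Statistics* 9.

Vives, X. (1993). How fast do rational agents learn? *Review of Economic Studies* 60.

Yin, Q., Z. Su, and S. Li (2026). Overcoming the incentive collapse paradox. *ICML*. arXiv:2603.27049.

Yu, F.-Y., and Y. Zhang (2026). Speakeasy: Auditing cheap signals in peer prediction. arXiv:2612.31719.

Zhang, Y., J. Pang, Z. Zhu, and Y. Liu (2025). Evaluating LLM-contaminated crowdsourcing data without ground truth. arXiv:2506.06991.

# Technical Appendices

## A Proofs for Section 3

Let $\omega$ collect all costs and randomization devices. It is independent of $(\theta,Y_1,Y_2,\dots)$. Put $\mathcal H_n=\sigma(\omega,Y_1,\dots,Y_n)$. Since $L^1(\mu)$ is separable, every infimum over $q$ can be taken over a fixed countable dense set of densities.

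We use Lévy's upward theorem for $L^1(\mu)$-valued random variables: if a random density $f$ is measurable with respect to the completed limit of increasing $\sigma$-fields $\mathcal A_n$, then
$$\mathbb E\,\mathrm{TV}\big(f,\mathbb E[f\mid\mathcal A_n]\big)\to0. \tag{8}$$

### A.1 Learning Curves and Public Beliefs

**Lemma 8.** *Under any mechanism and strategy profile, the following hold.*

*(a) $(r_n)$ is a strictly positive $(\mathcal H_n)$-supermartingale. Under any prior, the predictive density after $n$ works converges to $p_\theta$ in expected total variation. In particular, $\mathbb Er_n\to0$.*

*(b) $N_t$ is a bounded $(\mathcal H_n)$-stopping time, and $\mathcal G_t\subseteq\mathcal H_{N_t}$. Given $\mathcal H_{N_t}$, the state has law $\nu_{N_t}$. Given also $\theta$, the unused works are independent with density $p_\theta$.*

*(c) $\mathbb E[r_{N_t}\mid\mathcal G_t]\le x_t$ and $\mathbb Ex_t\le\varepsilon_t$.*

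*(d) $(x_t)$ is a $(\mathcal G_t)$-supermartingale.*

*Proof.* Write $r(\mathcal A)=\inf_q\mathbb E[\mathrm{TV}(p_\theta,q)\mid\mathcal A]$. The expectation of an infimum is at most the infimum of the expectations, so
$$\mathbb E[r(\mathcal A')\mid\mathcal A]\le r(\mathcal A)\qquad\text{whenever }\mathcal A\subseteq\mathcal A'. \tag{9}$$
This gives both supermartingale claims. For independent $\theta,\theta'\sim\nu$, the triangle inequality and the choice $q=p_{\theta'}$ give
$$\tfrac12\mathbb E\,\mathrm{TV}(p_\theta,p_{\theta'})\le r(\nu)\le\mathbb E\,\mathrm{TV}(p_\theta,p_{\theta'}). \tag{10}$$
Likelihoods are positive, so $\nu_n$ has the same null sets as $\nu_0$. Hence $r_n>0$.

The law of large numbers recovers $\int_Ap_\theta\,d\mu$ from the works, for every $A$ in a countable generating algebra. These functionals generate the Borel $\sigma$-field of $L^1(\mu)$. Thus (8) applies to $p_\theta$, which completes (a).

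The decision to work precedes the draw. By induction on $t$, the event $\{N_t=n\}$, and on that event all play before creator $t$ moves, are determined by $\omega,Y_1,\dots,Y_n$. Conditioning on each of these events proves (b). Part (c) follows from (b), (9), and the $\mathcal G_t$-measurability of $q_t$. ∎

Only (d) uses the fact that publications are permanent.

### A.2 Counterfeit Constraint (Proof of Proposition 1)

Condition on $\mathcal G_t$, $c_t$, and creator $t$'s randomization, and suppose that her strategy calls for work. Let $H(\theta,y)\in[0,B]$ be her expected payment, measured from the bottom of the payment interval, when the state is $\theta$ and she sends the message prescribed for the work $y$.

This function is the same whether $y$ is genuine or is a private draw from a density $q$. Indeed, given $\theta$, earlier events are independent of $y$ in both cases. Later creators see only publications and draw fresh works.

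Replacing the work by a draw from $q$ therefore saves $c_t$ and loses
$$\mathbb E\Big[\int H(\theta,y)\big(p_\theta(y)-q(y)\big)\,d\mu(y)\ \Big|\ \mathcal G_t\Big]\le B\,\mathbb E[\mathrm{TV}(p_\theta,q)\mid\mathcal G_t].$$
In equilibrium, $c_t$ is almost surely at most the right side whenever she works. Take the infimum over the countable dense set of $q$. ∎

## B Proofs for Section 4

### B.1 Market Scaling Law (Proof of Theorem 2)

The positive claims use Theorem 6, which is proved independently in Appendix C.4.

**Part (i).** Let $F(x)=0$ for some $x>0$, and suppose that $\inf_t\varepsilon_t=0$. By Lemma 8, $(x_t)$ is a nonnegative supermartingale whose means tend to zero. So $x_t\to0$ almost surely. All costs exceed $x$, so Proposition 1 gives $N_\infty:=\lim_tN_t<\infty$ almost surely. But then, for every $t$,
$$\varepsilon_t\ge\mathbb Er_{N_t}\ge\mathbb E\min_{n\le N_\infty}r_n>0,$$
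a contradiction.

If $F$ is positive on $(0,\infty)$, use Mechanism 2 with $z_t=d/j$ on a $j$th block of $\lceil1/F((1-\delta)Bd/j)\rceil$ dates. Then $z_t\to0$ and $\lambda_t\to\infty$, so (5) gives $\varepsilon_t\to0$.

**Part (ii), upper bound.** Equation (1) gives $1-kb=b/a>0$. With $z_t=d\,t^{-b}$ we have $\lambda_t=\Omega(t^{b/a})$. Each term in (5) is then $O(t^{-b})$.

**Part (ii), lower bound.** For every $n\ge1$, optional sampling gives
$$\mathbb Er_{N_t}\ge\mathbb E\big[r_n\mathbf 1\{N_t\le n\}\big]\ge\zeta n^{-a}\big(\zeta-\mathbb P(N_t>n)\big). \tag{11}$$
Suppose that $\varepsilon_t=o(t^{-b})$. We show that $N_t/t^{b/a}\to0$ in probability. Then (11), with $n=\lceil t^{b/a}\rceil$, gives $\varepsilon_t=\Omega(t^{-b})$, a contradiction.

Let $\Lambda_t=\sum_{s<t}F(Bx_s)$ and $x_j^*=\sup_{s\ge2^j}x_s$. The maximal inequality for nonnegative supermartingales gives $\mathbb P(x_j^*>z)\le\varepsilon_{2^j}/z$. Put $\gamma=\min\{1,1/(2k)\}$. Integrating this tail bound gives
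$$\mathbb E(x_j^*)^{k\gamma}\le\frac{\varepsilon_{2^j}^{k\gamma}}{1-k\gamma}\le2\varepsilon_{2^j}^{k\gamma}.$$
Choose $C$ with $F(Bx)\le Cx^k$ on $[0,1]$. Since $z\mapsto z^\gamma$ is subadditive,
$$\mathbb E\Lambda_t^\gamma\le2C^\gamma\sum_{j:\,2^j<t}\big(2^j\varepsilon_{2^j}^k\big)^\gamma=\sum_{j:\,2^j<t}o\big(2^{j\gamma b/a}\big)=o\big(t^{\gamma b/a}\big).$$
Hence $\Lambda_t/t^{b/a}\to0$ in probability.

The variable $\Lambda_{s+1}$ is $\mathcal G_s$-measurable. So, by Proposition 1, the expected number of creators $s$ who work while $\Lambda_{s+1}\le\ell$ is at most $\ell$. For any $\alpha>0$, take $\ell=\alpha^2t^{b/a}$ and apply Markov's inequality:
$$\mathbb P\big(N_t-n_0>\alpha t^{b/a}\big)\le\mathbb P\big(\Lambda_t>\alpha^2t^{b/a}\big)+\alpha.$$
Since $\alpha$ is arbitrary, the claimed convergence follows.

**Part (iii).** Let $k'=\min\{k,1\}$ and $\bar\varepsilon=R_T/T$. Proposition 1 and Jensen's inequality give $\mathbb EN_T\le n_0+CT\bar\varepsilon^{k'}$. Optional sampling gives $\varepsilon_t\ge\mathbb Er_{N_T}$ for $t\le T$.

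Apply (11) at date $T$ with $n=1+\lfloor2\mathbb EN_T/\zeta\rfloor$. It yields $\bar\varepsilon\ge\frac12\zeta^2n^{-a}$, and therefore
$$\bar\varepsilon^{-1/a}\le C'\big(1+T\bar\varepsilon^{k'}\big),$$
with $C'$ independent of the mechanism. If $T\bar\varepsilon^{k'}\le1$, then $\bar\varepsilon\ge(2C')^{-a}$. Otherwise, $\bar\varepsilon\ge(2C'T)^{-b'}$. Either case proves the bound. Neither this argument nor Proposition 1 uses Lemma 8(d), so $\mathcal G_t$ may be any disclosure that includes $q_t$. ∎

### B.2 Examples of Statistical Exponents

For $p_\theta=\mathcal N(\theta,1)$ with a Gaussian prior, $r_n$ is deterministic, and (10) shows that it has order $n^{-1/2}$.

For $a\in(0,1)$, we use a noisy version of the model of Hutter (2021). Topic $j$ has frequency $m_j\propto j^{-1/(1-a)}$ and an independent fair bit $\theta_j$. A work consists of a topic and its bit, flipped with probability $1/3$. Majority voting and Hoeffding's inequality give $\mathbb Er_n\le\sum_jm_je^{-nm_j/20}=O(n^{-a})$.

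Conversely, (10) shows that $r_n$ is at least $1/12$ of the mass of unseen topics. The topics with $m_j\le1/(4n)$ have total mass of order $n^{-a}$. In expectation, at most a quarter of this mass is seen. So at least half of it is unseen with probability at least $1/2$.

## C Proofs for Section 5

### C.1 Quantile Model (Proof of Lemma 3)

For $s\in(0,1)$, let $q_s^-(y)=\inf\{z:\mathbb P(\hat p(y)\le z)\ge s\}$, and let $q_s^+(y)$ be its right limit in $s$. Put $I(s)=\int q_s^-\,d\mu$. This function is nondecreasing and left-continuous. By Tonelli's theorem,
$$\int_0^1I(s)\,ds=\int\mathbb E\hat p(y)\,d\mu(y)=1.$$
In particular, $I$ is finite on $(0,1)$.

If $I$ is constant, take $s=1/2$. Otherwise $I$ takes values on both sides of 1, and we take $s=\sup\{s':I(s')\le1\}\in(0,1)$. In both cases, monotone and dominated convergence give
$$\int q_s^-\,d\mu\le1\le\int q_s^+\,d\mu.$$
Some convex combination $q$ of $q_s^-$ and $q_s^+$ is therefore a density. With $u=1-s$, it satisfies
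$$\mathbb P(\hat p(y)>q(y))\le u\le\mathbb P(\hat p(y)\ge q(y))\qquad\text{for every }y.$$
On the event $\hat p(y)=q(y)$, give $\chi(y)$ the constant value that makes its mean $u$ (zero if the event is null). This proves (2). The construction is measurable in $y$ and in any conditioning variables.

For every density $q'$, we have $\mathbb E\int\chi q'\,d\mu=u$. A genuine work has density $\hat p$ given the evidence. Thus
$$\mathbb E\chi(Y)-u=\mathbb E\int\chi\,(\hat p-q')\,d\mu\le\mathbb E\,\mathrm{TV}(\hat p,q').$$
By (2), equality holds at $q'=q$. So $q$ attains $D$, and $\mathbb E\chi(Y)-u=D$. ∎

### C.2 Honesty (Proof of Lemma 4)

Since $0\le P_y\le M$ and $\|P_y\|_2^2\le M$, we have $|S|\le1/2$. Together with $\chi\in[0,1]$, this gives the range of payments. We next show that honesty maximizes each term of (3).

**The bet.** For an idle creator, every message has $\mathbb E\chi=u$. A creator holding $y$ reweights the law of the evidence by $\hat p(y)/\mathbb E\hat p(y)$. For any message $y'$, including $\varnothing$, the variables $\chi(y)$ and $\chi(y')$ have the same unconditional mean. Therefore
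$$\mathbb E\big[(\chi(y)-\chi(y'))\,\hat p(y)\big]=\mathbb E\big[(\chi(y)-\chi(y'))(\hat p(y)-q(y))\big]\ge0,$$
because the last integrand is nonnegative by (2).

**The score.** A creator whose honest message is $y\in\mathcal Y\cup\{\varnothing\}$ believes that $Y'$ has density $P_y$. Sending $y'$ lowers her expected score by $\|P_y-P_{y'}\|_2^2/(6M)$.

Suppose that this loss is zero, and let $f=\ell_y-\ell_{y'}$. The function $z\mapsto\mathbb E_\nu[f(\theta)p_\theta(z)]$ is continuous and vanishes almost everywhere. Since $\mu$ has full support, it vanishes everywhere. Also $\mathbb E_\nu f=0$. Each of $\ell_y,\ell_{y'}$ is either constant or a multiple of some $p_\theta(z)$, so $f$ is orthogonal to both in $L^2(\nu)$. Hence $\mathbb E_\nu f^2=0$, and the messages are equivalent.

Finally, abstention pays zero, and by Lemma 3 honest work pays
$$\Gamma=(1-\delta)BD+\frac{\delta B}{6M}\,\mathbb E\|P_Y-P_\varnothing\|_2^2. \tag{12}$$
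This completes the proof. ∎

### C.3 Universal Near-Optimality (Proof of Theorem 5)

The assumption on $F$ implies that $F(x)>0$ for $x>0$, that $F(\alpha x)\ge\alpha F(x)$ for $\alpha\in[0,1]$, and that $g$ is nondecreasing.

**Equilibrium.** At every record of submissions, $r(\nu)>0$, so $L$ is finite by Lemma 8(a). The triangle inequality and convexity of total variation give $(1-\delta)r(\nu)\le D\le r(\nu)$. Consequently,
$$\Gamma(\nu)\ge(1-\delta)^2Br(\nu),\qquad \mathbb E_\nu\mathrm{TV}(p_\theta,q)\le(1+\delta)r(\nu). \tag{13}$$

Let each creator work exactly when her cost is at most $\Gamma(\nu)$, and report honestly. Whatever creator $t$ submits, every later record has $F(\Gamma(\nu))>0$. The record stays fixed until the next submission. So infinitely many further works arrive almost surely, and they are independent draws from $p_\theta$. The law of creator $t$'s evidence is thus unaffected by her action. Lemma 4 shows that her strategy is a best response.

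**Upper bound.** Fix $\tau$ as in (4), with its randomization independent of the market and included in $\omega$. Condition on the works and on this randomization. The number of dates with $N_t=n$ is geometric with mean
$$\frac1{F(\Gamma(\nu_n))}\le\frac1{(1-\delta)^2F(Br_n)}.$$
Hence
$$\mathbb E\sum_{t\le T}r_{N_t}\mathbf 1\{N_t<\tau\}\le(1-\delta)^{-2}\,\mathbb E\sum_{n=n_0}^{\tau-1}g(r_n).$$
For the other dates, optional sampling gives
$$\mathbb E\big[r_{N_t}\mathbf 1\{N_t\ge\tau\}\big]\le\mathbb Er_{\max\{N_t,\tau\}}\le\mathbb Er_\tau.$$
Add these bounds, apply (13), and take the infimum over $\tau$. The result is $R_T^{\mathrm{hind}}\le(1+\delta)(1-\delta)^{-2}\Phi_T$.

**Lower bound.** Take any equilibrium of any oracle mechanism. By Lemma 8(b), its count $\tau=N_T$ is admissible in (4). Since $\varepsilon_t\ge\mathbb Er_{N_t}\ge\mathbb Er_\tau$ for $t\le T$, we have $T\,\mathbb Er_\tau\le R_T$.

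The cost $c_t$ is independent of $(r_{N_t},x_t)$. Proposition 1 therefore gives
$$\mathbb E\sum_{n=n_0}^{\tau-1}g(r_n)=\sum_{t<T}\mathbb E\big[g(r_{N_t})\mathbf 1\{t\text{ works}\}\big]\le\sum_{t<T}\mathbb E\big[g(r_{N_t})F(Bx_t)\big]. \tag{14}$$
If $r\le x$, then $g(r)F(Bx)\le g(x)F(Bx)=x$. If $r>x$, then $g(r)F(Bx)\le g(r)F(Br)=r$. So each term on the right of (14) is at most $\mathbb E[x_t+r_{N_t}]\le2\varepsilon_t$. This proves $\Phi_T\le3R_T$.

If $g$ is concave, Jensen's inequality and Lemma 8(c) give $\mathbb E[g(r_{N_t})\mid\mathcal G_t]\le g(x_t)$. Each term is then at most $\varepsilon_t$, and $\Phi_T\le2R_T$. ∎

### C.4 Unique Implementation (Proof of Theorem 6)

We argue by induction on $t$. Suppose that each earlier creator works exactly when her cost is below her gain (12), and sends a message equivalent to the honest one. Then $Z_t=\nu_{N_t}$ and $\hat p_t=\mathbb E[p_\theta\mid\mathcal H_{N_t}]$.

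**The release stops.** After the path up to $s$ is published, the public law of $Z_t$ has density proportional to
$$\exp\big(\xi(Z)V_s-\xi(Z)^2s/2\big)$$
with respect to its law before the release. This formula also holds at finite stopping times of the published path. Since $\xi$ is bounded, the law is continuous in $s$ in total variation. The dispersion $D_s$ is an infimum of expectations of $[0,1]$-valued functions, so it is continuous too.

We have $V_s/s\to\xi(Z_t)$, so the whole path determines $\hat p_t$. By (8), $\mathbb ED_s\to0$. The probability of not having stopped by $s$ is at most $\mathbb ED_s/z_t$, so the release stops almost surely. By continuity, a dispersion that starts at or above $z_t$ ends exactly at $z_t$.

**Behavior is determined.** The public belief about $\theta$ is a mixture of posteriors with the same null sets as $\nu_0$, so it has those null sets as well. Given $(\mathcal G_t,Z_t)$, the state has law $Z_t$ by Lemma 8(b). The work $Y_0$ has affected only private payments. Given $\theta$, it therefore has density $p_\theta$ and is independent of $\mathcal G_t$, $Z_t$, and the creator's work.

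Lemma 4 thus applies conditionally on $\mathcal G_t$. Creator $t$'s payment does not depend on later play. She must work if $c_t<\Gamma_t$, stay idle if $c_t>\Gamma_t$, and send a message equivalent to the honest one. Ties in cost have probability zero. This completes the induction and proves that the outcome is unique. The recursively defined honest profile is an equilibrium for the same reason.

**The dispersion stays on schedule.** At date 1 the dispersion is zero and nothing is released. Since $p_\theta$ is not almost surely fixed, a genuine work is inequivalent to $\varnothing$ with positive probability. For such a work, $P_Y\ne P_\varnothing$ by Appendix C.2. So (12) gives $\Gamma_1>0$, and creator 1 works with positive probability.

It follows that $\hat p_2$ differs from its mean $P_\varnothing$ with positive probability. Its dispersion before the date-2 release is therefore a constant $d>0$, independent of the schedule. If $z_2\le d$, the release brings it to $z_2$.

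Suppose that the dispersion after the date-$t$ release is $z_t$. We have $\mathbb E[\hat p_{t+1}\mid\mathcal H_{N_t}]=\hat p_t$ and $\mathcal G_t\subseteq\mathcal H_{N_t}$. By convexity, for every $q$,
$$\mathbb E[\mathrm{TV}(\hat p_{t+1},q)\mid\mathcal G_t]\ge\mathbb E[\mathrm{TV}(\hat p_t,q)\mid\mathcal G_t]\ge z_t\ge z_{t+1}.$$
So the next release ends at $z_{t+1}$. In particular, $\Gamma_t\ge(1-\delta)Bz_t$ for all $t\ge2$.

**The error bound.** Conditional on $\mathcal H_{N_t}$, convexity bounds $\mathrm{TV}(\hat p_t,q)$ by the expected value of $\mathrm{TV}(p_\theta,q)$, for every $q$. The triangle inequality then gives $\mathbb E\,\mathrm{TV}(p_\theta,\hat p_t)\le2\mathbb Er_{N_t}$. Lemma 3 gives $\mathbb E\,\mathrm{TV}(\hat p_t,q_t)=z_t$. Thus $\varepsilon_t\le z_t+2\mathbb Er_{N_t}$.

Finally,
$$N_t\ge N_t':=\sum_{s=2}^{t-1}\mathbf 1\{c_s<(1-\delta)Bz_s\}.$$
The count $N_t'$ is a sum of independent indicators, has mean $\lambda_t$, and is independent of the works. Optional sampling and the Chernoff bound give
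$$\mathbb Er_{N_t}\le\mathbb Er_{N_t'}\le\mathbb Er_{\lceil\lambda_t/2\rceil}+e^{-\lambda_t/8}.$$
This proves (5). ∎

### C.5 Optimal Growth of Precision (Proof of Theorem 7)

**Lower bound.** We may assume that $v_t$ is finite for $t\le T$. Condition on $\mathcal G_t$ and on creator $t$'s equilibrium effort $h$, and put $e_t=\mathbb E[\,|A_t-X|\mid\mathcal G_t]$.

Consider deviation (6), with the blended signal treated as genuine. Given $X$, it changes the law of the signal by at most $\beta|A_t-X|\sqrt{h/(2\pi)}$ in total variation. As in Appendix A.2, equilibrium requires
$$\frac c2h^2\big(1-(1-\beta)^4\big)\le B\beta e_t\sqrt{h/(2\pi)}.$$
Divide by $\beta$ and let $\beta\downarrow0$ along a sequence. This gives $h^3\le\kappa^3\frac\pi2e_t^2$. By Jensen's inequality,
$$\mathbb Eh_t\le\kappa\Big(\frac\pi2\big(\mathbb E|A_t-X|\big)^2\Big)^{1/3}. \tag{15}$$

For a standard normal $G$, any real $\Delta$, and $\sigma>0$, we claim that
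$$\frac\pi2\big(\mathbb E|\Delta+\sigma G|\big)^2\le\sigma^2+3\Delta^2. \tag{16}$$
The function $\Delta\mapsto\mathbb E|\Delta+\sigma G|$ is even and has second derivative at most $\sqrt{2/\pi}/\sigma$. It is therefore at most $\sqrt{2/\pi}\,(\sigma+\Delta^2/(2\sigma))$, which proves (16) when $\Delta^2\le8\sigma^2$. Otherwise the left side is at most $\frac\pi2(\sigma^2+\Delta^2)\le\frac{9\pi}{16}\Delta^2\le3\Delta^2$.

Given all earlier efforts, signals, and randomization, $X$ is Gaussian with precision $Q_t=K_1+\sum_{s<t}h_s$, and $A_t$ is known. Efforts are at most $\sqrt{2B/c}$, so $\bar Q_t=\mathbb EQ_t$ is finite. Also $v_t\ge\mathbb E[1/Q_t]\ge1/\bar Q_t$. Apply (16) conditionally, and then Jensen's inequality:
$$\frac\pi2\big(\mathbb E|A_t-X|\big)^2\le3v_t-2\,\mathbb E[1/Q_t]\le3v_t-\frac2{\bar Q_t}\le v_t^3\bar Q_t^2.$$
The last step is $z^3-3z+2=(z-1)^2(z+2)\ge0$ at $z=v_t\bar Q_t$.

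By (15), $\bar Q_{t+1}-\bar Q_t\le\kappa v_t\bar Q_t^{2/3}$. Concavity of the cube root then gives
$$\bar Q_t^{1/3}\le U_t:=K_1^{1/3}+\frac\kappa3\sum_{s<t}v_s.$$
Hence $v_t\ge U_t^{-3}$, and
$$U_{t+1}^4\ge U_t^4+\tfrac43\kappa v_tU_t^3\ge U_t^4+\tfrac43\kappa.$$
Summing over $t\le T$ proves (7).

**Upper bound.** Define
$$J_K(h)=\frac B\pi\arcsin\sqrt{\frac K{K+1}\cdot\frac h{h+K}}-\frac c2h^2.$$
Recursively, let $h_t$ maximize $J_{K_t}$ and set $K_{t+1}=K_t+h_t$. Since $\arcsin\sqrt{h/(h+K)}=\arctan\sqrt{h/K}$,
$$J_K(h)\le\frac B\pi\sqrt{h/K}-\frac c2h^2. \tag{17}$$
The maximum of $J_K$ is bounded away from zero on compact sets of $K>0$. By (17), so are its maximizers. Hence $K_t\to\infty$.

The mechanism deploys the posterior mean $A_t$, treating each report as a signal of the prescribed precision. To settle with creator $t$, it waits until the later reports have total precision at least $K_t^2$. It takes their precision-weighted average and adds independent Gaussian noise to bring the error variance to exactly $K_t^{-2}$. Call the result $\tilde X_t$. A report $s$ is paid
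$$\frac B2\,\operatorname{sign}\big((s-A_t)(\tilde X_t-A_t)\big).$$

Suppose that the other creators exert the prescribed efforts and report truthfully. Then $\tilde X_t$ is unaffected by creator $t$'s report. At any effort $h>0$, her posterior for $\tilde X_t-A_t$ is Gaussian, with a mean of the same sign as $s_t-A_t$. So truthful reporting is optimal.

Given $\mathcal G_t$, the variables $s_t-A_t$ and $\tilde X_t-A_t$ are centered and jointly Gaussian. Their correlation $\rho>0$ satisfies
$$\rho^2=\frac{K_t}{K_t+1}\cdot\frac h{h+K_t}.$$
Their signs agree with probability $\frac12+\frac1\pi\arcsin\rho$. Her payoff is therefore $J_{K_t}(h)$, a formula that also holds at $h=0$. Thus $h_t$ is a best response, and $v_t=1/K_t$.

As $K\to\infty$, the function $z\mapsto K^{2/3}J_K(zK^{-1/3})$ converges locally uniformly to $\frac B\pi\sqrt z-\frac c2z^2$. By (17), it is also bounded above by this limit, so its maximizers stay in a compact set. The limit has the unique maximizer $z=\kappa$. Hence $h_tK_t^{1/3}\to\kappa$, and
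$$K_{t+1}^{4/3}-K_t^{4/3}\to\tfrac43\kappa.$$
It follows that $K_t\sim(4\kappa t/3)^{3/4}$ and $\sum_{t\le T}v_t\sim\frac3\kappa(4\kappa T/3)^{1/4}$, which matches (7). ∎
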